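\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the $k$-Steiner ratio of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-Steiner ratio $\rho_k$ measures the length lost when a Steiner tree has to be assembled from pieces joining at most $k$ terminals each. It is known for graphs and for the rectilinear plane, while the Euclidean case has been open since the early 1990s. We find its rate of convergence in every dimension: $1-\rho_k$ is of order $1/\log^2 k$ in the Euclidean plane, and of order $1/\log k$ in $\RR^d$ for all $d\ge 3$. The sets attaining these rates are the finite generations of a self-similar Steiner tree with critical scaling.
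\end{abstract}

\maketitle

\section{Introduction}

Take a finite set $A\subset\RR^d$ of \emph{terminals}. The Steiner problem asks for the shortest continuum containing $A$, and we write $L(A)$ for its length. A solution is a tree. Cutting it at the terminals produces its \emph{full components}, which can be arbitrarily large. To measure the price of limiting their size, for $k\ge2$ one sets
\[
  L_k(A):=\min\sum_i L(A_i),\qquad
  \rho_k(\RR^d):=\inf_{A\subset\RR^d,\ \#A\ge2}\frac{L(A)}{L_k(A)} .
\]
The minimum runs over the families of subsets $A_i\subset A$, with at most $k$ points each, which form a connected hypergraph on $A$. The number $\rho_k$ is the \emph{$k$-Steiner ratio}, and the same definition makes sense in any metric space. For $k=2$ it is the Steiner ratio of Gilbert and Pollak~\cite{GilPol68}. For larger $k$ it enters the guarantees of approximation algorithms for the Steiner problem, from~\cite{Zel93} to~\cite{BGRS13}.

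Du, Zhang and Feng~\cite{DuZhaFen91} proved that in every metric space
\begin{equation}\label{eq:DZF}
  1-\rho_k\le \frac1{1+\lfloor\log_2k\rfloor}.
\end{equation}
Borchers and Du~\cite{BorDu97} then computed the worst ratio over all graphs, showing that \eqref{eq:DZF} is sharp there when $k$ is a power of $2$. The geometry of the space can change the picture completely: in the rectilinear plane one has $1-\rho_k=1/(2k)$ for $k\ge4$, by Borchers, Du, Gao and Wan~\cite{BDGW98}.

The Euclidean case goes back to~\cite{DuZhaFen91} and has remained open, see the survey~\cite{DLNP01}. To our knowledge the order of magnitude in \eqref{eq:DZF} has been neither improved nor shown to be sharp in any fixed dimension $d\ge2$. Large full Steiner trees, such as the ladders of~\cite{ChuGra78} and the binary trees of~\cite{PaoSteTep15,CheTep23,PaoSte23}, do not decide the matter. They can be broken into pieces with $k$ terminals at a relative cost bounded by a negative power of $k$.

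Here we determine the rate in all dimensions. Theorems~\ref{th:upper} and~\ref{th:lower}, together with~\eqref{eq:DZF}, give absolute constants $c,C>0$ such that for all $k\ge2$
\[
  \frac{c}{\log^2k}\le 1-\rho_k(\RR^2)\le\frac{C}{\log^2k},
  \qquad
  \frac{c}{\log k}\le 1-\rho_k(\RR^d)\le\frac{C}{\log k}\quad(d\ge3).
\]
Thus, to come within a factor $1+\eps$ of the optimum, components with $2^{\Theta(1/\sqrt\eps)}$ terminals are necessary and sufficient in the plane. In $\RR^3$ one already needs $2^{\Theta(1/\eps)}$, as in a general metric space. We do not find the best constants, nor the exact value of $\rho_k$ for any particular $k$.

Our starting point is the argument by which Paolini and Stepanov~\cite{PaoSte23}, developing an idea of Cherkashin and Teplitskaya~\cite{CheTep23}, prove that a self-similar binary tree with small ratio $\lambda$ is the unique minimizer. They let the root slide along a line. By Viviani's theorem the problem then splits into rescaled copies of itself, and the lateral displacement of the trunk is the sum of the displacements of its branches. As $2\lambda<1$, all displacements must vanish.

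We use this mechanism at the critical scaling, with $N$ branches of ratio $1/N$. Then all generations have the same length, as in the graphs of~\cite{BorDu97}, and displacements are no longer damped. In the plane a displacement can be spread over $n$ generations at a cost of order $1/n$, in a tree whose length is of order $n$. This explains the exponent $2$. In space one can turn each generation by a right angle. This stops the spreading and raises the cost to a constant.

Two further ingredients are needed. For the upper bound we must produce many collapsed edges in an arbitrary planar tree, and we do so by minimizing a concave perturbation of the length. Sliding edges until they collapse is a familiar device for polygonal norms~\cite{Hwa76,BTWZ06}, where it costs nothing, and reconnecting the pieces through terminals is as in~\cite{DuZhaFen91,BorDu97}. For the lower bounds we need a self-similar tree which remains minimal at the critical scaling. We obtain it by placing the $N$ branches along a long winding path.

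\section{Notation and preliminaries}

We write $\H^1$ for the one-dimensional Hausdorff measure and $B_r(x)$ for open balls. The closed $t$-neighbourhood of a set $A$ is $U_t(A)$. A finite set is \emph{$\theta$-connected} if any two of its points are joined by a chain of its points with steps at most $\theta$. The letters $c,C$ denote positive absolute constants.

The coordinates of $z\in\RR^3$ are $x(z),y(z),h(z)$. We identify the plane $\{h=0\}$ with $\CC$ and put $\omega:=e^{i\pi/3}$, so that $\omega+\bar\omega=1$. For $u\in\CC$ we put $u^\perp:=iu$. The Euclidean scalar product is $\scal{\cdot}{\cdot}$.

A \emph{network} $S$ is a finite abstract tree with vertices of degree $1$ (\emph{leaves}) or $3$ (\emph{junctions}), mapped to $\RR^d$ affinely on each edge. Edges may cross, overlap or have zero length. Points of $S$ are counted in the abstract tree, and the lengths $\abs S$ and $\abs{S\cap U}$ are counted with multiplicity. The network \emph{connects} $A$ if its leaves are mapped bijectively onto $A$. A junction is \emph{degenerate} if one of its edges has zero length. The networks obtained by cutting $S$ at all degenerate junctions are the \emph{pieces} of $S$.

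\subsection{Preparatory results}

We shall use the following standard facts. See \cite{GilPol68,PaoSte13} for the first two and \cite{Few55} for the third. The last one is the coarea inequality.

\begin{proposition}\label{prop:known}\leavevmode
\begin{itemize}
\item[(i)] The value $L(A)$ is attained by a network. A continuum $X\supset A$ of finite length is arcwise connected, so it contains a tree of arcs joining the points of $A$. Straightening these arcs gives a network $S$ connecting $A$ with $\abs S\le\H^1(X)$, and in case of equality $X$ is the image of $S$.
\item[(ii)] (Go\l\k ab's theorem.) If continua $X_\nu$ converge to $X$ in the Hausdorff distance, then $\H^1(X\cap U)\le\liminf\H^1(X_\nu\cap U)$ for every open set $U$.
\item[(iii)] A set $A\subset\RR^3$ of $q$ points with diameter at most $1$ has $L(A)\le Cq^{2/3}$.
\item[(iv)] If $f$ is $1$-Lipschitz and $q(t)$ is the number of points of a network $S$ where $f=t$, then $\abs{S\cap\{t_1<f<t_2\}}\ge\int_{t_1}^{t_2}q(t)\,dt$.
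\end{itemize}
\end{proposition}

For a tripod, the next lemma rests on the identity of Viviani used in~\cite{PaoSte23}. In general it is a form of Maxwell's formula~\cite{GilPol68}.

\begin{lemma}\label{lm:viviani}
Orient a network $S$ away from a leaf $z$, and let $w_e$ be the vector of the edge $e$. Let $u_e$ be unit vectors with $u_e=u_a+u_b$ whenever $a,b$ are the children of $e$. For a leaf $t$, let $u_t$ be the unit vector of its edge. Then
\[
  D:=\abs S+\scal{u_z}{z}-\sum_{t\ne z}\scal{u_t}{t}
   =\sum_e\bigl(\abs{w_e}-\scal{u_e}{w_e}\bigr)\ge0,
\]
where $t$ runs over the leaves. Moreover
$\sum_e\abs{w_e-\scal{u_e}{w_e}u_e}\le\sqrt{2\abs S D}$.
\end{lemma}
\begin{proof}
In $\sum_e\scal{u_e}{w_e}$ the contribution of every junction cancels, which gives the identity. Next,
$\abs{w_e-\scal{u_e}{w_e}u_e}^2\le2\abs{w_e}(\abs{w_e}-\scal{u_e}{w_e})$,
and the Cauchy--Schwarz inequality gives the last claim.
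\end{proof}

\begin{lemma}\label{lm:four}
Let $S$ be a network in $\RR^3$ with four leaves $z^-,z^+,p,q$, where $q-p=\ell(4\omega-2\bar\omega)$ and $\ell>0$. Then
\[
  D:=\abs S+x(z^-)-x(z^+)-4\ell\ge0 .
\]
If $D<\ell$, then $z^-,p$ are adjacent to one junction $j_1$, and $q,z^+$ to the other one, $j_2$. If $D=0$, then $j_1-z^-$, $p-j_1$, $j_2-j_1$, $q-j_2$, $z^+-j_2$ are nonnegative multiples of $1,\bar\omega,\omega,-\bar\omega,1$ respectively.
\end{lemma}
\begin{proof}
If $z^-$ is paired with $p$, apply Lemma~\ref{lm:viviani} with the five vectors listed, noting that $\scal{\bar\omega}{p-q}=4\ell$. If $z^-$ is paired with $q$, use the conjugate vectors. Since $\scal{\omega}{q-p}=5\ell$, we get $D\ge\ell$. If $z^-$ is paired with $z^+$, then $D\ge\abs{p-q}-4\ell=(\sqrt{28}-4)\ell>\ell$.
\end{proof}

Our sets of terminals will contain clusters of small diameter but unbounded Steiner length. The next two lemmas isolate such clusters, uniformly in their internal structure. Related density estimates for minimizers can be found in~\cite{PaoSte13,CheProTep26}.

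\begin{lemma}\label{lm:local}
For every $\eta>0$ there is $\theta>0$ with the following property. If $A\subset\RR^3$ is $\theta$-connected and has diameter at most $1$, then every network $S$ connecting a superset of $A$ satisfies $\abs{S\cap U_\eta(A)}\ge L(A)-\eta$.
\end{lemma}
\begin{proof}
The function $g(t):=L(A)-\abs{S\cap U_t(A)}$ is nonincreasing. Suppose that $g(\eta)>\eta$. For $t\in(0,\eta)$ let $q(t)$ be the number of points of $S$ at distance $t$ from $A$, so that $q\le-g'$ almost everywhere.

As $g(t)>0$, the network is not contained in $U_t(A)$. Hence $S\cap U_t(A)$ has at most $q(t)$ components. Those containing points of $A$ can be joined together at cost $\theta q(t)$, and also at cost $Cq(t)^{2/3}$ by Proposition~\ref{prop:known}(iii). Taking the geometric mean, we obtain
\[
  g\le C\theta^{1/2}(-g')^{5/6},\qquad\text{that is,}\qquad
  (g^{-1/5})'\ge c\,\theta^{-3/5}
\]
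almost everywhere in $(0,\eta)$. Since $g^{-1/5}$ is positive and nondecreasing, it follows that $g(\eta)\le C\theta^3\eta^{-5}$. This is a contradiction for small $\theta$.
\end{proof}

\begin{lemma}\label{lm:limit}
Let $K_1,\dots,K_m\subset\RR^3$ be disjoint compact sets of diameter less than $1$, with union $K$. Let $A^i_\nu$ be $\theta_\nu$-connected finite sets, with $\theta_\nu\to0$ and $A^i_\nu\to K_i$ in the Hausdorff distance. Let $S_\nu$ connect $\bigcup_iA^i_\nu$, and suppose that
\[
  \limsup_\nu\Bigl(\abs{S_\nu}-\sum_iL(A^i_\nu)\Bigr)\le\ell<\infty .
\]
Then, along a subsequence, the following hold.
\begin{itemize}
\item[(i)] The images of $S_\nu$ converge to a continuum $X\supset K$ with $\H^1(X\setminus K)\le\ell$.
\item[(ii)] Suppose that $\H^1(X\setminus K)=\ell$ and that $X$ is an embedded polygonal tree. Let $I\subset X\setminus K$ be a closed segment in the interior of an edge of $X$, which separates the sets $K_i$ into two nonempty groups. Then for large $\nu$ one can cut $S_\nu$ at an interior point $s_\nu$ of an edge so as to separate the sets $A^i_\nu$ into the same two groups, with $\dist(s_\nu,I)\to0$.
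\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:local} to each $A^i_\nu$, with disjoint and arbitrarily small neighbourhoods. This gives
\begin{equation}\label{eq:outside}
  \limsup_\nu\abs{S_\nu\setminus U_\eta(K)}\le\ell\qquad\text{for every }\eta>0 .
\end{equation}
So the $S_\nu$ stay in a bounded set, and a subsequence converges. Claim (i) follows from Go\l\k ab's theorem.

For (ii), take a thin closed solid cylinder $Z$ with axis $I$ and $Z\cap X=I$. Apply Go\l\k ab's theorem in the complement of $Z\cup U_\eta(K)$, subtract the result from \eqref{eq:outside}, and let $\eta\to0$. We get $\limsup\abs{S_\nu\cap Z}\le\H^1(I)$. Hence, for large $\nu$, some cross-section of $Z$ contains no vertex and at most one point of $S_\nu$. Now $S_\nu$ lies in a thin neighbourhood of $X$, which this cross-section divides into two parts, one for each group. So the cross-section contains exactly one point of $S_\nu$, and we take it as $s_\nu$.
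\end{proof}

The last preparatory result says that a nearly minimal planar network can be cut cheaply at its degenerate junctions.

\begin{lemma}\label{lm:degenerate}
If a network $S$ in $\RR^2$ connects $A$, then
\[
  \sum_{v\ \mathrm{degenerate}}\dist(v,A)\le C\bigl(\abs S-L(A)\bigr).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $v$ be a degenerate junction with $r=r(v):=\dist(v,A)/10>0$, and let $n=n(v)$ be the number of junctions in $B_r(v)$. We show that a modification inside $\bar B_{3r}(v)$ saves length $cnr$ and preserves all connections made within this disc between points of its boundary.

Suppose that $n\ge20$. For almost every $s\in(r,3r)$ the part of $S$ in $\bar B_s(v)$ is a forest with at least $n$ junctions and with all its ends on the boundary circle. So it has at least $n$ ends, and $\abs{S\cap B_{3r}(v)}\ge2nr$. Replacing this part by $\partial B_{3r}(v)$ saves at least $(2n-6\pi)r\ge nr$.

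Suppose that $n<20$. For some $s=100^{-i}r$ with $0\le i<20$, the annulus $B_s(v)\setminus B_{s/100}(v)$ contains no junction. The edge of zero length at $v$ ends at another junction, because $r>0$. Hence at least four edges leave the component of $S\cap B_{s/100}(v)$ containing $v$, and each of them goes straight across the annulus. Two of them have directions forming an angle of at most $90$ degrees. On each of these two, consider the segment of length $s/2$ starting at the inner circle.

The vertices of an isosceles triangle with unit legs and apex angle at most $90$ degrees can be joined with length $2\sin75^\circ<1.94$. The initial points of our two segments are at most $s/50$ apart. So the segments can be replaced by a continuum of length at most $0.97s+0.02s$ which contains both final points and one initial point. This saves $s/100\ge cnr$.

\emph{Step 2.} Go through the degenerate junctions with $r(v)>0$ in order of decreasing $r(v)$. Select $v$ unless it lies in $B_{r(v')}(v')$ for some $v'$ selected earlier. The sum in the statement is at most $11\sum n(v)r(v)$, taken over the selected junctions.

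If two of the selected discs $\bar B_{3r(v)}(v)$ meet, their radii differ by a factor less than $2$. By comparing areas, each of them meets at most $C$ others. They can therefore be divided into $C+1$ families of disjoint discs. Within one family the modifications of Step~1 can be made simultaneously, and $A$ stays connected. So each family has $c\sum n(v)r(v)\le\abs S-L(A)$.
\end{proof}

\section{Main results}

\subsection{Breaking a planar tree}

If $o$ is a junction of a network, we denote by $\depth_o(e)$ the number of edges lying strictly between $o$ and the edge $e$. The length of $e$ is $\ell_e$.

\begin{lemma}\label{lm:depth}
There is $\eps_0\in(0,\frac1{96}]$ such that the following holds for $0<\eps\le\eps_0$. The junctions of any planar network $S$ can be moved so that the resulting network $S'$ satisfies $\abs{S'}\le(1+24\eps)\abs S$, and every piece $F$ of $S'$ other than a single edge has a junction $o$ with
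\[
  \sum_{e\in F}\depth_o(e)\,\ell_e\le\frac{100}{\sqrt\eps}\abs F .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the perturbed problem.} Call two distinct edges \emph{close} if they are adjacent or are joined by a third edge. Each edge is close to at most $12$ others. Keeping the abstract tree and the leaves fixed, let $S'$ minimize
\[
  \sum_e\ell_e-\eps\Phi,\qquad\text{where}\quad
  \Phi:=\sum_{\{e,f\}\ \mathrm{close}}\sqrt{\ell_e^2+\ell_f^2}.
\]
Since $0\le\Phi\le12\sum_e\ell_e$, a minimizer exists, and $\abs{S'}\le\abs S/(1-12\eps)\le(1+24\eps)\abs S$.

Fix a piece $F$ of $S'$ having a junction. All its edges have positive length, so the functional is smooth in the positions of its junctions. For $e\in F$ put $m_e:=1-\eps\,\partial\Phi/\partial\ell_e\in[1-12\eps,1]$. We call $m_e\ell_e$ the \emph{weight} of $e$.

Choose a junction $o$ such that each of the three branches at $o$, without its first edge, carries at most half of the weight of $F$. To find it, start at any junction and keep moving into a branch which violates this condition. Such a walk never turns back, so it stops.

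Orient $F$ away from $o$ and let $u_e$ be the direction of $e$. The first variation gives
\begin{equation}\label{eq:balance}
  m_eu_e=m_au_a+m_bu_b\qquad\text{if $a,b$ are the children of $e$},
\end{equation}
and the three vectors $m_eu_e$ at $o$ have zero sum. In particular all angles at the junctions of $F$ equal $2\pi/3+O(\eps)$.

\emph{Step 2: a lateral displacement.} Fix one branch at $o$ and let $B$ be the set of its edges other than the first one. Put $\tau_e:=-\ell_e$ for $e\in B$, and $\tau_e:=\alpha\ell_e$ for the remaining edges of $F$. By the choice of $o$ we can take $\alpha\in[0,1]$ so that $\sum_{e\in F}m_e\tau_e=0$. Let $\varphi_e$ be the sum of $-m_f\tau_f$ over $e$ and all its descendants $f$ in $F$. For $e\in B$ this is the total weight of these edges.

Put $\xi:=0$ at the leaves of $F$. At each junction $v$ of $F$ define $\xi(v)\in\RR^2$ by
\[
  m_a\scal{u_a^\perp}{\xi(v)}=\varphi_a\qquad\text{for all edges $a$ leaving $v$}.
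\]
At $o$ these three equations are compatible, because both sides have zero sum. If $e$ goes from $v$ to $v'$, then \eqref{eq:balance} yields $m_e\scal{u_e^\perp}{\xi(v')}=\varphi_e+m_e\tau_e$. Therefore
\[
  \scal{u_e^\perp}{\xi(v')-\xi(v)}=\tau_e .
\]

Move each junction $v$ of $F$ to $v+t\xi(v)$, and denote by dots the derivatives at $t=0$. Then $\ddot\ell_e=\tau_e^2/\ell_e\le\ell_e$, and minimality gives
\begin{equation}\label{eq:second}
  \eps\sum_{\substack{\{e,f\}\ \mathrm{close}\\ e,f\in F}}
  \frac{(\ell_e\dot\ell_f-\ell_f\dot\ell_e)^2}{(\ell_e^2+\ell_f^2)^{3/2}}
  \le\sum_{e\in F}m_e\ddot\ell_e\le\abs F .
\end{equation}
Here we have dropped the other terms of the Hessian of $\Phi$, which are nonnegative.

\emph{Step 3: left edges shrink and right edges grow.} Let $v\ne o$ be a junction of the chosen branch. Let $e$ be its incoming edge, let $a$ and $b$ be the outgoing edges turning left and right respectively, and put $\varphi(v):=\varphi_a+\varphi_b$. Solving the two equations for $\xi(v)$ we find, up to errors $O(\eps\varphi(v))$,
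\[
  \scal{u_e}{\xi(v)}=\frac{\varphi_b-\varphi_a}{\sqrt3},\quad
  \scal{u_a}{\xi(v)}=\frac{\varphi_a+2\varphi_b}{\sqrt3},\quad
  \scal{u_b}{\xi(v)}=-\frac{2\varphi_a+\varphi_b}{\sqrt3}.
\]
Denote by $a_1,a_2$ the left and right children of $a$, and by $b_1,b_2$ those of $b$. Set $\varphi=0$ for children which do not exist in $F$. Since $\varphi_a\ge\varphi_{a_1}+\varphi_{a_2}$ and $\varphi_b\ge\varphi_{b_1}+\varphi_{b_2}$, the formulas above give
\begin{equation}\label{eq:signs}
  \dot\ell_a\le-(\varphi_b+\varphi_{a_1})+C\eps\varphi(v),\qquad
  \dot\ell_b\ge(\varphi_a+\varphi_{b_2})-C\eps\varphi(v).
\end{equation}

Call $v$ \emph{heavy} if $\varphi(v)\ge2(\ell_a+\ell_b)$. In this case one of the four edges $a_1,a_2,b_1,b_2$ has $\varphi\ge\varphi(v)/8$. We associate with $v$ a close pair $(f,g)$ as follows:
\[
  (f,g):=\begin{cases}
    (a,b)&\text{if that edge is $a_1$ or $b_2$},\\
    (a_1,b)&\text{if it is $a_2$},\\
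    (a,b_2)&\text{if it is $b_1$}.
  \end{cases}
\]
Apply \eqref{eq:signs} at $v$ and at the ends of $a$ and $b$. If $\eps_0$ is small, then in every case $\dot\ell_f\le-\varphi(v)/10$ and $\dot\ell_g\ge\varphi(v)/10$. So this pair contributes at least $\varphi(v)^2/(100s_v)$ to the sum on the left of \eqref{eq:second}, where $s_v:=\ell_f+\ell_g$.

\emph{Step 4: conclusion.} Different heavy junctions give different pairs, and $\sum_v s_v\le2\abs F$. By \eqref{eq:second} and the Cauchy--Schwarz inequality,
\[
  \sum_{v\ \mathrm{heavy}}\varphi(v)\le\sqrt{200/\eps}\,\abs F .
\]
The sum of $\varphi(v)$ over the other junctions $v\neq o$ of the branch is at most $2\abs F$. The sum over all of them equals $\sum_{e\in B}\depth_o(e)\,m_e\ell_e$. It remains to use $m_e\ge1/2$ and to add up over the three branches.
\end{proof}

\begin{proposition}\label{prop:break}
For every integer $j\ge0$, the junctions of any planar network $S$ can be moved so that the resulting network has length at most $(1+4^{-j})\abs S$ and each of its pieces has at most $2^{C2^j}$ edges.
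\end{proposition}
\begin{proof}
We argue by induction, denoting by $k_j$ the bound on the number of edges.

Let $j=0$. Root $S$ at a leaf and move each junction $v$ to a descendant leaf $t(v)$ which is nearest to it along $S$. Break ties so that $t(v)=t(v')$ for one child $v'$ of $v$, where $t$ is the identity on leaves. All junctions become degenerate, so we can take $k_0=1$. The edge to the other child $v''$ becomes at most twice as long as the old path from $v$ to $t(v'')$. These paths, together with the one replacing the root edge, are edge-disjoint. So the length at most doubles.

Let $j\ge1$. Apply Lemma~\ref{lm:depth} with $\eps:=\eps_04^{-j}$, and put $J:=\lceil1600/\sqrt\eps\,\rceil$. In each piece $F$ having a junction, call \emph{core} the set of edges of depth less than $J$. The core has at most $3\cdot2^J$ edges. The remaining edges form at most $3\cdot2^J$ networks, each attached to the core by one leaf, of total length at most $\abs F/16$.

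Apply the induction hypothesis to each of these networks. Their leaves do not move, so the junctions made degenerate by Lemma~\ref{lm:depth} remain degenerate. A new piece is a single edge, or lies in one of the attached networks, or is contained in the union of a core with one piece from each attached network. Thus we can take $k_j=6\cdot2^Jk_{j-1}$, and $\log_2k_j\le C2^j$. The length has been multiplied by at most
\[
  (1+24\eps)\Bigl(1+\frac{4^{1-j}}{16}\Bigr)\le\Bigl(1+\frac{4^{-j}}4\Bigr)^2\le1+4^{-j}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:upper}
For all $k\ge2$ one has $1-\rho_k(\RR^2)\le C/\log^2k$.
\end{theorem}
\begin{proof}
We may suppose that $k$ is large. Let $j$ be the largest integer for which the bound $2^{C2^j}$ of Proposition~\ref{prop:break} is less than $k$, so that $4^{-j}\le C/\log^2k$. Apply that proposition to a shortest network connecting $A$, and call the result $S$.

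For every degenerate junction $v$ of $S$ choose a nearest terminal $t(v)$. Add a copy of the segment $[v,t(v)]$ to each of the three pieces ending at $v$. Each piece now joins at most $k$ terminals, one for each of its leaves, and these sets form a connected hypergraph on $A$. By Lemma~\ref{lm:degenerate},
\[
  L_k(A)\le\abs S+3\sum_{v\ \mathrm{degenerate}}\dist(v,A)\le(1+C4^{-j})L(A).\qedhere
\]
\end{proof}

\subsection{A critical self-similar tree}

From now on all networks lie in $\RR^3$. Let $0<\delta<1/10$. A \emph{$\delta$-bud} is a pair $(A,\Lambda)$, where $A\subset B_\delta(0)$ is finite and nonempty and $\Lambda\in\RR$, such that the \emph{excess}
\[
  E(S,z):=\abs S+x(z)-\Lambda
\]
is nonnegative whenever $1\le\abs z\le2$ and $S$ connects $A\cup\{z\}$. The term $x(z)$ plays the role of the line on which the root slides in~\cite{PaoSte23}. The pair $(\{0\},0)$ is a $\delta$-bud. Taking $z=-1$ we see that every $\delta$-bud satisfies
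\begin{equation}\label{eq:bud}
  L(A)\ge\Lambda-\delta .
\end{equation}
We shall build a new bud out of many copies of a given one, in three stages.

The \emph{step} of size $\ell$ at $j_1\in\CC$ is the following tree, in which $j_2:=j_1+4\ell\omega$. A horizontal edge arrives at $j_1$ from the left, an edge joins $j_1$ to $j_2$, and a horizontal edge leaves $j_2$ to the right. Two more edges join $j_1$ and $j_2$ to the \emph{tips} $j_1+\ell\bar\omega$ and $j_2-\ell\bar\omega$.

The \emph{cell} is the tree crossing the strip $\{\abs x\le100\}$ which consists of the step of size $\delta$ at $-10-4\delta\omega$, with tips $p,q$, followed by the step of size $3$ at $0$, with tips
\[
  P=3\bar\omega,\qquad Q=12\omega-3\bar\omega
\]
(see Figure~\ref{fig:cell}). Its length is $212+4\delta$. We call $P$ the \emph{site} of the cell. Given a $\delta$-bud $(A,\Lambda)$, we place it at the site by any isometry $f$ of $\RR^3$ with $f(0)=P$ and $f(1)=P+\bar\omega$. The terminals of the cell are $p,q,Q$ and the points of $f(A)$. We put
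\[
  \kappa:=12+4\delta+\Lambda .
\]
The small step serves to prevent the large one from sliding into the bud.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.18]
\draw (-27,-2.08)--(-11.2,-2.08)--(-10,0)--(0,0)--(6,10.39)--(27,10.39);
\draw (-11.2,-2.08)--(-10.9,-2.6) node[below] {$p$};
\draw (-10,0)--(-10.3,0.52) node[above] {$q$};
\draw (0,0)--(1.5,-2.6);
\draw (6,10.39)--(4.5,12.99) node[above] {$Q$};
\draw[fill=gray!40] (1.5,-2.6) circle (0.6);
\node at (3.6,-2.9) {$P$};
\node at (-1,1.4) {$0$};
\end{tikzpicture}
\end{center}
\caption{The central part of a cell. The bud lies in the grey ball.}
\label{fig:cell}
\end{figure}

A \emph{wire} is a chain of an even number of cells placed end to end, which are alternately translates of the cell and of its mirror image in the $x$-axis. Its two ends lie on the same horizontal line. Each cell carries a copy of the same bud.

Let $T$ be a cell or a wire, with sites $P_i$. Let $S$ connect its terminals and two further points $z^-,z^+$. We say that $S$ \emph{conforms} to $T$ if it can be cut at points $z_i$, with $1\le\abs{z_i-P_i}\le2$, into the following networks:
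\begin{itemize}
\item for each $i$, a network connecting $z_i$ and the $i$-th copy of the bud;
\item a network $S_0$ isomorphic to $T$ as a tree with labelled leaves, where $z_i$ corresponds to $P_i$ and $z^\mp$ to the left and right ends.
\end{itemize}

\begin{lemma}\label{lm:cell}
For all sufficiently small $\delta$ and every $\delta$-bud the following holds. Let $S$ connect the terminals of the cell and two points $z^\pm$ with $15\le\pm x(z^\pm)\le100$. Then
\[
  \abs S+x(z^-)-x(z^+)-\kappa\ge0,
\]
and if the left-hand side is less than $\delta$, then $S$ conforms to the cell.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$, in each of which the left-hand side is less than $\delta$. By \eqref{eq:bud} and Lemma~\ref{lm:local}, the length of $S$ outside $B_2(P)$ stays bounded. So we may assume that $z^-$ and $z^+$ converge.

Apply Lemma~\ref{lm:limit}(i) to the five clusters $\{z^-\}$, $\{p,q\}$, $f(A)$, $\{Q\}$, $\{z^+\}$. We get a continuum $X$ containing $-10$, $P$, $Q$ and the limit points $z^\pm$, with
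\[
  \H^1(X)\le x(z^+)-x(z^-)+12 .
\]
By Proposition~\ref{prop:known}(i) and Lemma~\ref{lm:four} with $\ell=3$, equality holds and $X$ consists of the five segments described in that lemma. Their directions force $j_1=t\bar\omega$ and $j_2=t\bar\omega+12\omega$ for some $t\in[-3,3]$. All of them except $[z^-,j_1]$ lie in $\{x\ge-3/2\}$. Hence $-10\in[z^-,j_1]$, and so $t=0$. Thus $X$ is the large step of the cell.

Now Lemma~\ref{lm:limit}(ii) lets us cut $S$, far along the sequence, at points $s_1,s_2,s_3$ close to the midpoints of $[-10,0]$, $[0,P]$ and $[0,12\omega]$. In particular $1\le\abs{s_2-P}\le2$. The four resulting networks connect
\[
  \{z^-,p,q,s_1\},\qquad\{s_1,s_2,s_3\},\qquad\{s_3,Q,z^+\},\qquad\{s_2\}\cup f(A).
\]
By Lemma~\ref{lm:four}, Lemma~\ref{lm:viviani} and the definition of a bud, their lengths are at least
\begin{gather*}
  x(s_1)-x(z^-)+4\delta,\qquad
  \scal{\bar\omega}{s_2}+\scal{\omega}{s_3}-x(s_1),\\
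  x(z^+)-\scal{\bar\omega}{Q}-\scal{\omega}{s_3},\qquad
  \Lambda-\scal{\bar\omega}{s_2-P}.
\end{gather*}
These numbers add up to $x(z^+)-x(z^-)+\kappa$, so the inequality of the statement holds. Moreover the first network exceeds its bound by less than $\delta$. By Lemma~\ref{lm:four} it has the shape of the small step, so $S$ conforms to the cell. This is a contradiction.
\end{proof}

We now fix $\delta$ so small that Lemma~\ref{lm:cell} holds, and that Lemma~\ref{lm:local} holds with $\eta=1$ and $\theta=2\delta$. The point of the next lemma is that this $\delta$ works for wires of any length.

\begin{lemma}\label{lm:wire}
Consider a wire with $M$ cells, crossing the strip $\{x_1\le x\le x_2\}$. Let $S$ connect its terminals and two points $z^\pm$ with $x(z^-)\le x_1$ and $x(z^+)\ge x_2$. Then
\[
  \abs S+x(z^-)-x(z^+)-M\kappa\ge0,
\]
and if the left-hand side is less than $\delta$, then $S$ conforms to the wire.
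\end{lemma}
\begin{proof}
Let $\Pi_i\subset\RR^3$ be the open slab of width $200$ crossed by the $i$-th cell, and put $E_i:=\abs{S\cap\Pi_i}-200-\kappa$. Every plane $\{x=t\}$ between $z^-$ and $z^+$ meets $S$. So the left-hand side in the statement is at least $\sum_iE_i$.

Fix $i$, and use the coordinates of the $i$-th cell. By Lemma~\ref{lm:local} and \eqref{eq:bud}, the part of $S$ in $\{\abs x\le15\}$ has length at least $\Lambda-2$. Suppose that in one of the ranges $-100<t<-15$ and $15<t<100$ almost every plane $\{x=t\}$ contains at least two points of $S$. Then
\[
  E_i\ge\Lambda-2+3\cdot85-200-\kappa=41-4\delta>\delta .
\]
Otherwise each range has a plane containing no vertex and exactly one point of $S$. The part of $S$ between these two planes is a network to which Lemma~\ref{lm:cell} applies. It follows that $E_i\ge0$, and that this part conforms to the cell if $E_i<\delta$.

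This proves the inequality. If its left-hand side is less than $\delta$, then $E_i<\delta$ for all $i$. The conforming parts are joined consecutively by parts of $S$ which contain no terminals, hence by single segments. So $S$ conforms to the wire.
\end{proof}

In the third stage we fold many wires into a small ball. Consider a honeycomb in $\CC$ with side $\sigma$, having $[0,\sigma]$ as an edge. Its non-horizontal edges form vertical zigzag columns. Start from $v_0=0$ and go to $v_1=\sigma$. Run up the column for about $\sqrt m$ edges, cross to the next column on the right, run down, and so on, stopping after $m$ edges. This gives a simple path $v_0,\dots,v_m$ contained in $B_{C\sqrt m\,\sigma}(0)$. All its sides but the first lie in $\{x\ge\sigma\}$, and non-consecutive sides are at distance at least $\sigma$.

Determine $\sigma$ and a number $a>0$ by
\[
  a=\frac{\sigma}{40m},\qquad m(\sigma-2a)=200 .
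\]
Fix $m$ so large that the path lies in $B_{\delta/2}(0)$. Let $d_j$ be the direction of the side $[v_{j-1},v_j]$, and put
\begin{align*}
  I_j&:=[v_{j-1}+ad_j,\ v_j-ad_j] &&(1\le j\le m),\\
  t_j&:=v_j+\tfrac a2(d_j-d_{j+1}) &&(1\le j<m).
\end{align*}
Note that $d_j-d_{j+1}$ is a unit vector.

Let $N$ be a multiple of $2m$ and let $\lambda:=1/N$. Replace each $I_j$ by a wire of $N/m$ cells, scaled by $\lambda$, and add the segments $[v_j,t_j]$. For large $N$ the result is an embedded planar network $G\subset B_\delta(0)$ with root $0$ and $N$ sites $P_1,\dots,P_N$. The directions $u_e$ of its edges satisfy the hypothesis of Lemma~\ref{lm:viviani}, and
\[
  \abs G=212+4\delta+\mu,\qquad
  \mu:=2a+\tfrac52(m-1)a<\frac\sigma{10}.
\]
Let $V$ be the set of leaves of $G$ other than the root and the sites. Let $u_i$ be the direction of the edge ending at $P_i$. Let $f_i$ be any similarities of $\RR^3$ of ratio $\lambda$ with $f_i(0)=P_i$ and $f_i(1)=P_i+\lambda u_i$. For a $\delta$-bud $(A,\Lambda)$ put
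\[
  A':=V\cup\bigcup_{i=1}^Nf_i(A),\qquad\Lambda':=\Lambda+\abs G=200+\kappa+\mu .
\]
For large $N$ we have $A'\subset B_\delta(0)$. Conformity to $G$ of a network connecting $A'\cup\{z\}$ is defined as before. Now $z$ corresponds to the root, and the cut points satisfy $\lambda\le\abs{z_i-P_i}\le2\lambda$.

\begin{lemma}\label{lm:pattern}
If $N$ is large enough, then for every $\delta$-bud $(A,\Lambda)$ and every choice of the $f_i$, the pair $(A',\Lambda')$ is a $\delta$-bud. Moreover, if $S$ connects $A'\cup\{z\}$, with $1\le\abs z\le2$ and $\abs S+x(z)-\Lambda'<\lambda\delta$, then $S$ conforms to $G$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $N\to\infty$, with corresponding buds and pairs $(S,z)$, such that the excess $\abs S+x(z)-\Lambda'$ is less than $\lambda\delta$, and either it is negative or $S$ does not conform to $G$. We may assume that $z$ converges.

\emph{Step 1: passing to the limit.} The set $A^j$ of terminals of the $j$-th wire is $300\lambda$-connected and converges to $I_j$. Each end of that wire is within $100\lambda$ of $A^j$. So Lemma~\ref{lm:wire} gives
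\[
  L(A^j)\ge\frac{200+\kappa}m-200\lambda .
\]
Apply Lemma~\ref{lm:limit}(i) to the clusters $A^j$, $\{t_j\}$, $\{v_m\}$ and $\{z\}$. We get a continuum $X$ containing the segments $I_j$, the points $t_j$ and $v_m$, and the limit point $z$, with
\begin{equation}\label{eq:budget}
  \H^1\Bigl(X\setminus\bigcup_jI_j\Bigr)\le\mu-x(z).
\end{equation}

\emph{Step 2: identifying $X$.} Take an arc in $X$ from $z$, stopped when it first meets $\bigcup_j I_j$. Its length is at least $1-\delta$, so $x(z)<0$ by \eqref{eq:budget}. All the $I_j$ lie in $\{x\ge a\}$, so this arc has length at least $a-x(z)$ in $\{x<a\}$. By \eqref{eq:budget} again, the part of $X\setminus\bigcup_jI_j$ in $\{x\ge a\}$ has length less than $\sigma/10$. Hence our arc stays in $\{x<\sigma/2\}$. For the same reason, an arc of $X$ which meets $\{x\ge\sigma-a\}$, and whose interior avoids $\bigcup_jI_j$, has length less than $\sigma/10$.

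For $1\le j<m$ take an arc $\gamma_j\subset X$ from $I_1\cup\dots\cup I_j$ to $I_{j+1}\cup\dots\cup I_m$ whose interior avoids all these segments. Being short, it goes from a point $s\in I_j$ to a point $s'\in I_{j+1}$. Take also an arc $\gamma_j'\subset X$ from $t_j$, stopped when it first meets $\gamma_j\cup\bigcup_iI_i$. Both arcs lie within $\sigma/4$ of $v_j$.

If $\gamma_j'$ does not end on $\gamma_j$, the two arcs have total length at least $\sqrt3\,a+a>5a/2$. If it does, they form a tripod, possibly degenerate. By Lemma~\ref{lm:viviani} its length is at least
\begin{equation}\label{eq:bend}
  \scal{d_j}{v_j-s}+\scal{d_{j+1}}{s'-v_j}+\frac a2\ \ge\ \frac{5a}2 .
\end{equation}
The length equals $5a/2$ only for the three segments joining $v_j$ to $t_j$ and to the nearest ends of $I_j$ and $I_{j+1}$.

Finally, an arc from $v_m$ to $\bigcup_jI_j$ lies within $\sigma/4$ of $v_m$ and has length at least $a$.

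The sets found near different vertices are disjoint from each other and from the first arc. Their lower bounds add up to $\mu-x(z)$. So equality holds in \eqref{eq:budget} and in each of these bounds. Consequently $z$ lies on the negative $x$-axis, and $X$ is the union of $[z,0]$, the path $v_0,\dots,v_m$ and the segments $[v_j,t_j]$.

\emph{Step 3: conclusion.} For large $N$, Lemma~\ref{lm:limit}(ii) lets us cut $S$ at points $z_j^+$ close to $v_j-\frac a2d_j$ and at points $z_{j+1}^-$ close to $v_j+\frac a2d_{j+1}$, for $1\le j<m$. Put $z_1^-:=z$ and $z_m^+:=v_m$. Then $S$ is divided into $m$ networks connecting $A^j\cup\{z_j^-,z_j^+\}$ and $m-1$ tripods connecting $\{z_j^+,z_{j+1}^-,t_j\}$.

By Lemma~\ref{lm:wire}, rescaled, the former have length at least $\scal{d_j}{z_j^+-z_j^-}+\kappa/m$. The latter have length at least the left-hand side of \eqref{eq:bend} with $s=z_j^+$ and $s'=z_{j+1}^-$. The sum of these bounds is
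\[
  m\sigma+\frac{(m-1)a}2+\kappa-x(z)=\Lambda'-x(z).
\]
So the excess is nonnegative. Moreover each of the $m$ networks exceeds its bound by less than $\lambda\delta$, and therefore conforms to its wire. Hence $S$ conforms to $G$, a contradiction.
\end{proof}

Fix such an $N$. From here on, everything depending on $\delta$, $N$ and $G$ is an absolute constant. We consider two choices of the similarities $f_i$.
\begin{itemize}
\item In the \emph{flat} case each $f_i$ preserves the plane $\{h=0\}$.
\item In the \emph{twisted} case the linear part of $f_i$ maps the $h$-axis onto the line $\RR u_i^\perp$.
\end{itemize}
In both cases define
\[
  A_0:=\{0\},\qquad A_n:=V\cup\bigcup_{i=1}^Nf_i(A_{n-1}),\qquad\Lambda_n:=n\abs G .
\]
By Lemma~\ref{lm:pattern} each $(A_n,\Lambda_n)$ is a $\delta$-bud. The set $A_n$ is planar in the flat case. Attaching $N$ scaled copies of $G$ at the sites, and repeating, joins $A_n$ to $0$ with length $\Lambda_n$. Therefore
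\begin{equation}\label{eq:length}
  L(A_n\cup\{-1\})=n\abs G+1 .
\end{equation}

The $N^n$ points $f_{i_1}\circ\dots\circ f_{i_n}(0)$ form the \emph{last generation} of $A_n$. If $S$ connects $A_n\cup\{z\}$, we call such a point \emph{reachable} when all the junctions on the path from $z$ to it lie in $B_{1/2}(0)\setminus A_n$.

\begin{proposition}\label{prop:stable}
There is $c>0$ with the following property. Put $c_n:=c/(n+1)$ in the flat case and $c_n:=c$ in the twisted case. Let $S$ connect $A_n\cup\{z\}$ with $1\le\abs z\le2$, and let $\pi$ be the fraction of the last generation which is not reachable. Then
\[
  E:=\abs S+x(z)-\Lambda_n\ge c_n\pi .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the excess splits.} Suppose that $n\ge1$ and $E<\lambda\delta$. By Lemma~\ref{lm:pattern}, $S$ consists of a network $S_0$ isomorphic to $G$ and of networks $S_i$ attached at points $z_i$. Put $\zeta_i:=f_i^{-1}(z_i)$. Let $E_i\ge0$ be the excess of $(f_i^{-1}(S_i),\zeta_i)$ with respect to $(A_{n-1},\Lambda_{n-1})$, and let $\bar E$ be the average of the $E_i$.

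Apply Lemma~\ref{lm:viviani} to $S_0$ with the directions $u_e$ of $G$. The quantity $D$ of that lemma vanishes for $G$ itself, and so
\begin{align*}
  \abs{S_0}+x(z)&=D+\abs G+\sum_i\scal{u_i}{z_i-P_i},\\
  \abs{S_i}+\scal{u_i}{z_i-P_i}&=\lambda(\Lambda_{n-1}+E_i).
\end{align*}
As $N\lambda=1$, it follows that
\begin{equation}\label{eq:split}
  E=D+\bar E .
\end{equation}
We also have $\abs{S_0}\le\abs G+5$. Put $C_1:=\max\{2\abs G+10,\ 4/(\lambda\delta)\}$. By Lemma~\ref{lm:viviani}, the components of the edges of $S_0$ orthogonal to their directions $u_e$ have total length at most $\sqrt{C_1D}$.

\emph{Step 2: displacements add up.} We keep the assumptions of Step~1. Since $V\subset\{h=0\}$, every vertex $v$ of $S_0$ satisfies
\begin{equation}\label{eq:height}
  \abs{h(v)}\le\sqrt{C_1D}.
\end{equation}
For an edge $e$ of $G$ choose a point $g_e$ on it, and let $\varphi_e(v):=\scal{u_e^\perp}{v-g_e}$ be the signed lateral displacement of a point $v$ from $e$. If $a,b$ are the children of $e$, then $\varphi_e=\varphi_a+\varphi_b$ identically. At each leaf in $V$ the displacement from its edge is zero. At $z_i$ its absolute value is $\lambda\psi_i$, where $\psi_i:=\abs{y(\zeta_i)}$ in the flat case and $\psi_i:=\abs{h(\zeta_i)}$ in the twisted case. Summing from the leaves towards the root, we find
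\begin{equation}\label{eq:lateral}
  \abs{\varphi_e(v)}\le\sqrt{C_1D}+\frac1N\sum_i\psi_i
\end{equation}
whenever $v$ is an end of the edge of $S_0$ corresponding to $e$. For the root edge, $\varphi_e(z)=y(z)$.

\emph{Step 3: displacement of the root.} We claim that, for all $n$ and all $(S,z)$ as in the statement,
\begin{equation}\label{eq:root}
  h(z)^2\le C_1E,\qquad\text{and in the flat case}\qquad y(z)^2\le C_1(n+1)E .
\end{equation}
If $n=0$, then $y(z)^2+h(z)^2=(\abs z-x(z))E\le4E$. If $E\ge\lambda\delta$, both bounds follow from $\abs z\le2$. In the remaining case the first bound follows from \eqref{eq:height}. The second one follows by induction: by \eqref{eq:lateral}, the concavity of the square root and \eqref{eq:split},
\[
  \abs{y(z)}\le\sqrt{C_1D}+\sqrt{C_1n\bar E}\le\sqrt{C_1(n+1)E}.
\]

\emph{Step 4: conclusion.} We argue by induction on $n$. If $n=0$ then $\pi=0$, and if $E\ge c_n$ there is nothing to prove. So let $n\ge1$ and $E<c_n$. We take $c\le\lambda\delta$, so that Steps~1 and~2 apply.

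Use \eqref{eq:root} for the pairs $(f_i^{-1}(S_i),\zeta_i)$. The right-hand side of \eqref{eq:lateral} is then at most $\sqrt{C_1(n+1)E}$ in the flat case, and at most $\sqrt{2C_1E}$ in the twisted case. In both cases it is at most $\sqrt{2C_1c}$. Together with \eqref{eq:height}, this shows that each junction of $S_0$ lies within $4\sqrt{C_1c}$ of the corresponding junction of $G$.

The junctions of $G$ lie in $B_\delta(0)$, at positive distance from the set $V\cup\bigcup_i\bar B_{\lambda\delta}(P_i)$, which contains $A_n$. Hence, if $c$ is small enough, independently of $n$, all junctions of $S_0$ lie in $B_{1/2}(0)\setminus A_n$. We also have
\[
  f_i\bigl(B_{1/2}(0)\setminus A_{n-1}\bigr)\subset B_{1/2}(0)\setminus A_n .
\]
So $f_i$ sends points reachable in $f_i^{-1}(S_i)$ to points reachable in $S$. By the induction hypothesis and \eqref{eq:split}, $\pi\le\bar E/c_{n-1}\le E/c_n$.
\end{proof}

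\begin{theorem}\label{th:lower}
There is $c>0$ such that for all $k\ge2$ and $d\ge3$
\[
  1-\rho_k(\RR^2)\ge\frac c{\log^2k},\qquad
  1-\rho_k(\RR^d)\ge\frac c{\log k}.
\]
\end{theorem}
\begin{proof}
Let $n$ be the least integer with $N^n\ge2k$, so that $n\le C\log k$. Put $A:=A_n\cup\{-1\}$. Take a family of subsets realizing $L_k(A)$, with at least two points each. Order it so that the first set contains $-1$ and every later set meets the union of the preceding ones. By deleting points and sets, which does not increase the sum of the lengths, we may assume that every later set meets this union in exactly one point and has at least two points.

Glue shortest networks for these sets one after another. At each gluing, merge the two leaves at the common terminal into a junction, and attach the terminal to it by an edge of zero length. We obtain a network $S$ connecting $A$ with $\abs S\le L_k(A)$.

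The path in $S$ from $-1$ to any terminal outside the first set contains a junction located at a point of $A$. So at most $k\le N^n/2$ points of the last generation are reachable. Proposition~\ref{prop:stable} with $z=-1$ and \eqref{eq:length} give
\[
  L_k(A)\ge L(A)+\frac{c_n}2,\qquad L(A)=n\abs G+1 .
\]
In the flat case $A\subset\RR^2$ and $c_n=c/(n+1)$, which proves the first inequality. In the twisted case $A\subset\RR^3$ and $c_n=c$, which proves the second one for $d=3$. The values $L(A)$ and $L_k(A)$ do not change when $\RR^3$ is embedded in $\RR^d$, because orthogonal projection does not increase length. This gives the second inequality for all $d\ge3$.
\end{proof}

\end{document}
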